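\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\n}{\mathfrak n}
\newcommand{\F}{\mathfrak F}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HR}{\mathrm{HR}}
\DeclareMathOperator{\DRep}{DRep}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
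\DeclareMathOperator{\Map}{Map}

\begin{document}
\title{Murphy's Law for Derived Representation Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singularities of the derived schemes of representations of
finite complexes in general linear groups. A derived singularity occurs if and
only if it is the abelianization of a finitely generated semi-free associative
DG algebra over $\Q$. In that case it occurs at an irreducible representation of
the fundamental group of a finite nonpositively curved cube complex. This
describes the local representation homology of spaces and of groups. It also
shows how far the universality theorem of Kapovich and Millson extends to
derived geometry: Murphy's law holds in cotangent amplitude one, holds only up
to retraction in amplitude two, and fails even up to retraction in amplitude
three. Finally, we construct a derived singularity that is not a retract of a
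derived representation scheme for any connected reductive group.
\end{abstract}
\maketitle

\section{Introduction}

The representation homology $\HR_*(X,G)$ of a pointed connected space $X$ in an
algebraic group $G$ was introduced by Berest, Ramadoss and Yeung \cite{BRY1}.
It is the homology of the algebra of functions on a derived affine scheme
$\DRep_G(X)$, whose classical part is the representation scheme
$\Rep_G(\pi_1X)$. In \cite{BRY1} it is computed for spheres, suspensions,
surfaces and several families of $3$-manifolds. These examples raise a general
question: which derived schemes, and hence which graded algebras, arise in this
way? We answer the local form of this question for the general linear groups.

\subsection{Singularities of representation schemes}
For classical schemes the answer is known. Kapovich and Millson \cite{KM1,KM2}
proved that every germ of a scheme of finite type over $\Q$ at a rational point
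appears, up to a smooth factor, on a representation scheme of a finitely
presented group. Following Vakil \cite{V}, such a statement is called
\emph{Murphy's law}. Its derived analogue would say that every derived
singularity over $\Q$ appears on some $\DRep_G(X)$. We will see that this is
false, and that for general linear groups there is exactly one obstruction.

Fix an algebraically closed field $k$ of characteristic zero. Our DG algebras
are non-negatively graded, with differential of degree $-1$. We call an
associative, respectively commutative, DG algebra \emph{finite} if it is defined
over $\Q$ and is free on finitely many generators as a graded associative,
respectively graded commutative, algebra. Inside $\Spec$, $\DRep$ and $\Ext$,
scalars are always extended to $k$.

A \emph{singularity} is a derived affine $k$-scheme of finite presentation
together with a $k$-point. Two singularities are \emph{equivalent} if they are
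joined by a chain of pointed morphisms that are smooth at the marked points.

\begin{definition}
A singularity
\begin{enumerate}
\item \emph{occurs for $G$} if it is equivalent to $(\DRep_G(X),\rho)$ for a
finite connected complex $X$ and a representation $\rho:\pi_1X\to G(k)$;
\item \emph{has an associative model} if it is equivalent to $(\Spec A_{\ab},z)$
for a finite associative DG algebra $A$ and a $k$-point $z$, where $A_{\ab}$ is
the largest graded commutative quotient of $A$;
\item \emph{has amplitude $\le a$} if it is equivalent to $(\Spec B,z)$ for a
finite commutative DG algebra $B$ with generators of degree $\le a$.
\end{enumerate}
One singularity is a \emph{retract} of another if, after replacing both by
equivalent ones, it is a retract as a pointed derived scheme.
\end{definition}

\subsection{Main results}
Our main result is the following classification.

\begin{theorem}\label{T1}
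The following conditions on a singularity are equivalent.
\begin{enumerate}
\item It has an associative model.
\item It occurs for $\GL_n$, for some $n$.
\item It is equivalent to $(\DRep_{\GL_n}(B\Gamma),\rho)$, where $\Gamma$ is the
fundamental group of a finite locally $\mathrm{CAT}(0)$ cube complex and the
Zariski closure of $\rho(\Gamma)$ contains $\SL_n$.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication $(1)\Rightarrow(3)$. The chains
on a loop space form a Hopf algebra, so one might expect them to be more
constrained than general DG algebras. The theorem says that the local geometry
of representations detects no such constraint. In particular, the completed
local representation homology algebras of finite complexes in the groups $\GL_n$
are, up to formal variables, exactly the completions of the algebras
$H_*(A_{\ab})$ (Corollary~\ref{C1}).

Next we determine in which amplitudes an associative model exists.

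\begin{theorem}\label{T2}
Say that a singularity \emph{occurs} if it occurs for some $\GL_n$.
\begin{enumerate}
\item[(a)] Every singularity of amplitude $\le1$ occurs.
\item[(b)] Every singularity of amplitude $\le2$ is a retract of one that occurs.
\item[(c)] Some singularity of amplitude $\le 2$ does not occur.
\item[(d)] Some singularity of amplitude $\le 3$ is not a retract of any
singularity that occurs.
\end{enumerate}
\end{theorem}

The examples in (c) and (d) are explicit derived structures on the fat point
$\Spec k[x_1,\dots,x_4]/(x_1,\dots,x_4)^2$. Passing to other reductive groups
does not restore Murphy's law.

\begin{theorem}\label{T3}
There is a singularity defined over $\Q$ which is not a retract of any
singularity that occurs for a connected reductive group.
\end{theorem}

In Theorem~\ref{T1} the rank $n$ depends on the singularity, and it has to
(Remark~\ref{R2}). We do not classify the singularities that occur for one
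fixed group $G$.

\subsection{Relation to earlier work}
The implication $(2)\Rightarrow(1)$ in Theorem~\ref{T1} is essentially known. It
follows from the construction of derived representation schemes of algebras in
\cite{BKR}. It is an instance of the principle that moduli spaces of linear
objects have noncommutative thickenings, due to Kapranov \cite{K1} and developed
in the derived setting by Toda \cite{To} and Pridham \cite{Pr2}.

For the converse we turn a ring into a matrix group, as Rapinchuk \cite{Ra} does
in his universality theorem for classical character varieties. The new
difficulty is that all the higher obstruction spaces must come out exactly
right. The relations that encode addition and multiplication in a group create
unwanted cohomology. We avoid it by replacing $A$ with a triangular algebra of
finite rank. Similar directed models of finite DG algebras appear in Efimov's
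work \cite{Ef}. We then use invariant theory and the stable cohomology of
$\SL_m(\Z)$ to identify the cohomology of a group of triangular matrices with
the Ext groups of $A$. This step is modelled on Goodwillie's comparison between
the homology of general linear groups with adjoint coefficients and Hochschild
homology \cite{Goo}, a relative of the Dennis trace discussed at the end of
\cite{BRY1}. The form of Murphy's law that allows retracts comes from
Jelisiejew \cite{J}.

\subsection{Outline of the paper}
Section~\ref{S2} collects the facts we need about tangent Lie algebras.
Theorems \ref{T1}, \ref{T2} and~\ref{T3} are proved in Sections \ref{S3},
\ref{S4} and~\ref{S5}, respectively.

\section{Preliminaries}\label{S2}

\subsection{The tangent Lie algebra}
Let $(Z,z)$ be a singularity with tangent complex $T_zZ$. The spaces
\[
L^p(Z,z):=H^{p-1}(T_zZ),\qquad p\ge1,
\]
form a graded Lie algebra $L(Z,z)$, functorial in pointed morphisms
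\cite{Lu,Pr1}. A pointed morphism is smooth at the marked point if and only if
it is surjective on $L^1$ and bijective on $L^p$ for $p\ge2$.

Let $L$ be a finite-dimensional graded Lie algebra over $\Q$, concentrated in
positive degrees. Its Chevalley--Eilenberg algebra $C^*(L)$ is a finite
commutative DG algebra, with generators of degree $p-1$ dual to $L^p$. The
tangent Lie algebra of $\Spec C^*(L)$ at the origin is $k\otimes L$.

\begin{lemma}\label{L21}
The tangent Lie algebras of equivalent singularities become isomorphic after
adding abelian direct summands concentrated in degree one.
\end{lemma}
\begin{proof}
A smooth morphism induces a surjection whose kernel is an ideal concentrated in
degree one. All brackets have degree at least two. Hence this ideal is central,
and any graded complement to it is a subalgebra.
\end{proof}

\subsection{Derived representation schemes}
The derived scheme $\DRep_G(X)$ is the derived stack of pointed maps $X\to BG$
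(see \cite[Appendix]{BRY2} and \cite{K2}). The equivalence between formal moduli
problems and DG Lie algebras \cite{Lu,Pr1} preserves limits, and therefore
\begin{equation}\label{tan}
L(\DRep_G(X),\rho)\cong H^*(X,x_0;\g).
\end{equation}
Here $\pi_1X$ acts on $\g$ through $\mathrm{Ad}\,\rho$, and the bracket is
induced by the cup product. In degree one the right side is the space of
cocycles $Z^1(\pi_1X,\g)$. In degrees $p\ge2$ it is $H^p(X;\g)$.

For an associative DG algebra $\mathcal A$, let $\DRep_n(\mathcal A)$ be the
derived scheme $R\mapsto\Map(\mathcal A,M_n(R))$ of \cite{BKR}. If $\mathcal A$
is semi-free, then $\DRep_1(\mathcal A)=\Spec\mathcal A_{\ab}$. At a module
$V=k^n$ we have $L^p=\Ext^p_{\mathcal A}(V,V)$ for $p\ge2$, and
$\Ext^1_{\mathcal A}(V,V)$ is the quotient of $L^1$ by the tangent space to the
$\GL_n$-orbit. A map of algebras acts on these spaces by restriction.

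The $R$-points of $\GL_n$ form the space of homotopy invertible elements of
$M_n(R)$. Writing $\Q[\Omega X]$ for the chains on the loop space, we obtain
\begin{equation}\label{loop}
\DRep_{\GL_n}(X)\simeq\DRep_n(\Q[\Omega X]).
\end{equation}
Under this identification
$\Ext^*_{\Q[\Omega X]}(V,V')=H^*(X;\Hom(V,V'))$.

\section{The realization theorem}\label{S3}

\subsection{From spaces to algebras}\label{S31}
We first prove $(2)\Rightarrow(1)$ in Theorem~\ref{T1}. Consider the finite DG
algebra
\[
\Q\langle t,s,s',u,v\rangle,\qquad du=st-1,\quad dv=ts'-1 .
\]
It is quasi-isomorphic to $\Q[t^{\pm1}]$. Indeed, the space of pairs consisting
of a homotopy left inverse and a homotopy right inverse of $t$ is contractible
when $t$ is homotopy invertible, and empty otherwise. The functor
$\Q[\Omega(-)]$ preserves homotopy pushouts of pointed connected spaces, so
attaching a cell of dimension $i\ge2$ adjoins one free generator of degree
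$i-1$. Thus, for a finite complex $X$, the algebra $\Q[\Omega X]$ is
quasi-isomorphic to a finite DG algebra $\mathcal A$.

Replace each generator $x$ of $\mathcal A$ by an $n\times n$ matrix of free
generators $x_{ij}$, and set $dx_{ij}=(dx)_{ij}$. This gives a finite DG algebra
$A$ with $\DRep_n(\mathcal A)=\Spec A_{\ab}$, as required.

The implication $(3)\Rightarrow(2)$ is clear, since a locally $\mathrm{CAT}(0)$
complex is aspherical. It remains to prove $(1)\Rightarrow(3)$.

\subsection{A triangular model}\label{S32}
Let $A$ be a finite associative DG algebra and let $z$ be a $k$-point of
$\Spec A_{\ab}$, viewed as a one-dimensional $A$-module. For a generator $x$,
the element $dx$ involves only generators of smaller degree. Rescaling the
generators in order of degree, we may assume that $A$ is a semi-free DG ring
over $\Z$. In the same order, choose integer weights $w(x)\ge1$, equal to $1$
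for generators of degree zero, such that $dx$ is a combination of words of
weight $\le w(x)$. The words of weight $\le j$ span a subcomplex $F_jA$ of
finite rank, and $F_0A=\Z$.

Fix integers $D\ge1$ and $d\ge3$ such that
\[
D\ge w(x),\qquad d\ge|x|+2\qquad\text{for every generator }x.
\]
Let $E_{ij}$ denote the matrix units, and define a DG subring
\[
C:=\bigoplus_{0\le i\le j\le D}F_{j-i}A\cdot E_{ij}\ \subset\ M_{D+1}(A).
\]
The point $z$ makes $V=k^{D+1}$ a module over $M_{D+1}(A)$.

\begin{lemma}\label{L31}
The restriction map
\[
\Ext^*_A(z,z)\cong\Ext^*_{M_{D+1}(A)}(V,V)\longrightarrow\Ext^*_C(V,V)
\]
is an isomorphism. These groups vanish in degrees $\ge d$, and their Euler
characteristic is $e(A):=1-\sum_x(-1)^{|x|}$.
\end{lemma}

\begin{proof}
Work over $k$. Let $T\subset M=M_{D+1}(k)$ be the algebra of upper triangular
matrices, and let $J$ be its radical. As $T$ is hereditary, multiplication
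$J^a\otimes_TJ^b\to J^{a+b}$ is bijective. Hence, as a graded algebra, $C$ is
the tensor algebra over $T$ of the bimodule $\bigoplus_xJ^{w(x)}x$. Likewise
$M_{D+1}(A)$ is the tensor algebra over $M$ of $\bigoplus_xMx$.

In either case denote the algebra, the base and the bimodule by $R$, $S$ and
$Q$. The kernel of $R\otimes_SV\to V$ is $R\otimes_SQ\otimes_SV$. The
$S$-modules $V$ and $Q\otimes_SV$ are projective. For $S=T$ this holds because
\[
J^w\otimes_TV=J^wV\cong TE_{D-w,D-w}\qquad(0\le w\le D).
\]
Filtering by the degree of the generators, we see that the cone of
$R\otimes_SQ\otimes_SV\to R\otimes_SV$ is a semi-projective resolution of $V$.
So $\Ext_R(V,V)$ is computed by a complex with underlying space
\[
\Hom_S(V,V)\oplus\Hom_S(Q\otimes_SV,V).
\]
In both cases this space has one basis element in degree $0$ and one in degree
$|x|+1$ for each $x$. For $S=T$ the latter is the inclusion
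$J^{w(x)}V\subset V$. Restriction matches the two bases.
\end{proof}

\subsection{A space with the cohomology of $C$}\label{S33}
We use the following theorem of Borel \cite{Bo}. The independence of the range
from $E$ is due to Li and Sun \cite{LS}.

\begin{theorem}\label{borel}
Given $s$, the following hold for all sufficiently large $m$.
\begin{enumerate}
\item $H^p(\SL_m(\Z);E)=0$ for all $p\le s$ and every nontrivial irreducible
algebraic representation $E$ of $\SL_m$.
\item In degrees $\le s$, the ring $H^*(\SL_m(\Z);\Q)$ is an exterior algebra on
classes of degrees $5,9,13,\dots$
\end{enumerate}
\end{theorem}

Choose $m>d+3$ so that Theorem~\ref{borel} holds with $s=d+2$. Put
\[
\Lambda=\SL_m(\Z),\qquad n=m(D+1).
\]
A space has \emph{finite type} if it is homotopy equivalent to a CW complex with
finite skeleta.

\begin{lemma}\label{L33}
There are a connected space $W$ of finite type and a map $W\to B\Lambda$,
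bijective on $\pi_1$, such that $H^p(W^{D+1};E)=0$ for $0<p\le d+1$ and every
finite-dimensional algebraic representation $E$ of $\SL_m^{D+1}$.
\end{lemma}

\begin{proof}
Integral multiples of the Borel classes define a map
\[
B\Lambda\to K:=\prod_{5\le4j+1\le d+2}K(\Z,4j+1),
\]
which is an isomorphism on rational cohomology in degrees $\le d+2$. Let $W$ be
its homotopy fibre. It fibres over $B\Lambda$ with fibre $\Omega K$, and both of
these have finite type (for $B\Lambda$, see \cite{BS}). So $W$ has finite type,
and $\pi_1W=\Lambda$.

By the K\"unneth formula, it suffices to prove the following two statements for
irreducible representations $E$ of $\SL_m$ and $p\le d+1$: if $E$ is nontrivial
then $H^p(W;E)=0$, and if $p>0$ then $H^p(W;k)=0$.

Use the Serre spectral sequence of $W\to B\Lambda\to K$. For nontrivial $E$, the
lowest nonzero group $H^p(W;E)$ is isomorphic to $H^p(\Lambda;E)$, so $p>d+2$.
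For $E=k$, the lowest nonzero group of positive degree lies in an exact sequence
\[
H^p(K)\to H^p(B\Lambda)\to H^p(W)\to H^{p+1}(K)\to H^{p+1}(B\Lambda),
\]
so $p>d+1$.
\end{proof}

Let $C_\bullet$ be the simplicial ring corresponding to $C$ under the Dold--Kan
correspondence. Its normalization is isomorphic to $C$ as a DG ring
\cite[\S2]{SS}. Each $C_q$ is again triangular:
\[
C_q=\Z^{D+1}\oplus N_q,\qquad N_q=\bigoplus_{a<b}C_q(a,b),
\]
where the $C_q(a,b)$ are free abelian groups of finite rank. Define simplicial
groups by
\[
U_q=1+M_m(N_q),\qquad P_q=U_q\rtimes\Lambda^{D+1}\subset M_m(C_q)^\times .
\]
Let $Y$ be the homotopy pullback of
$BP_\bullet\to B\Lambda^{D+1}\leftarrow W^{D+1}$.

The space $Y$ is the realization of a simplicial space $Y_\bullet$, where $Y_q$
fibres over $W^{D+1}$ with fibre the compact nilmanifold $BU_q$. In particular,
$Y$ is connected and of finite type. The construction provides maps of DG
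algebras
\begin{equation}\label{maps}
\Z[\Omega Y]\to M_m(C)\subset M_n(A).
\end{equation}

\begin{proposition}\label{P34}
Let $V,V'$ be finite-dimensional $k$-linear modules over $H_0(M_m(C))$. The map
\[
\Ext^p_{M_m(C)}(V,V')\to H^p(Y;\Hom(V,V'))
\]
induced by \eqref{maps} is bijective for $p\le d$. Moreover, $H^p(Y;k)=0$ for
$0<p\le d$.
\end{proposition}

\begin{proof}
We show that the cone of the map of cochain complexes has no cohomology in
degrees $\le d$. Both complexes are totalizations of the corresponding complexes
for $C_q$ and $Y_q$, so we may fix $q$. The cone is an exact functor of $V$ and
of $V'$, so we may assume that both modules are simple over
$R:=k\otimes M_m(C_q)$.

Write $R=S\oplus\n$, where $S=M_m(k)^{D+1}$ and $\n$ is the radical. The simple
modules are the standard modules $V_0,\dots,V_D$ of the factors of $S$, and
\[
\n=\bigoplus_{a<b}\Hom(V_b,V_a)\otimes C_q(a,b).
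\]
Let $E=\Hom(V_j,V_i)$. It is enough to prove that
$\Ext^p_R(V_j,V_i)\to H^p(Y_q;E)$ is bijective for $p\le d+1$.

The group $U_q$ is a lattice in the unipotent algebraic group $1+\n$. By
Nomizu's theorem \cite{No,Pi}, the cohomology of this algebraic group with
coefficients in $E$ is isomorphic both to $H^*(U_q;E)$ and to $H^*(\n;E)$. These
isomorphisms commute with the action of $\Lambda^{D+1}$, and with the
restriction of extensions of finite-dimensional $R$-modules. The action of
$\Lambda^{D+1}$ on $H^*(\n;E)$ is algebraic, and $\Lambda$ is Zariski dense in
$\SL_m$. Lemma~\ref{L33} and the Serre spectral sequence of $Y_q\to W^{D+1}$
therefore show that the second map in
\begin{equation}\label{comp}
\Ext^p_R(V_j,V_i)\to H^p(Y_q;E)\to H^p(\n;E)^{\SL_m^{D+1}}
\end{equation}
is injective for $p\le d+1$. So it suffices to prove that the composite is
bijective in this range.

The composite is induced by the antisymmetrization map from the normalized bar
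complex to the invariant Chevalley--Eilenberg complex:
\begin{equation}\label{anti}
\Hom_S(\n^{\otimes_Sp}\otimes_SV_j,V_i)\longrightarrow
\Hom(\textstyle\bigwedge^p\n\otimes V_j,V_i)^{\SL_m^{D+1}} .
\end{equation}
We claim that \eqref{anti} is bijective for $p\le d+2$.

The centre of $\GL_m^{D+1}$ acts on $\Hom(V_b,V_a)$ with weight
$\epsilon_a-\epsilon_b$. On an $\SL_m^{D+1}$-invariant cochain, each coordinate
of the central weight is divisible by $m$ and has absolute value at most
$p+1<m$. Hence the weight is zero. The cochain is thus supported on those
summands of $\bigwedge^p\n$ that are indexed by $p$ positive roots
$\epsilon_a-\epsilon_b$ with sum $\epsilon_i-\epsilon_j$.

View these roots as intervals $[a,b]$. Together they cover each unit segment of
$[i,j]$ exactly once, and no other segment. They therefore form a chain
$i=a_0<a_1<\dots<a_p=j$. On the corresponding summand, each index $a_l$
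contributes one copy of $V_{a_l}$ and one copy of its dual. By Schur's lemma,
the invariant cochains on this summand form the dual space of
\[
k\otimes C_q(a_0,a_1)\otimes\dots\otimes C_q(a_{p-1},a_p).
\]
The left side of \eqref{anti} is the sum of the same spaces over the same
chains. Only one ordering of the intervals in a chain is composable, so
\eqref{anti} identifies the two sides. This proves the claim. Taking
$\SL_m^{D+1}$-invariants is exact, so the composite \eqref{comp} is bijective
for $p\le d+1$.

Finally, for $i=j$ there are no chains of positive length. Hence
$\Ext^p_{M_m(C)}(V_i,V_i)=0$ for $p>0$. Since $k$ is a direct summand of the
local system $\End(V_i)$, the last assertion follows.
\end{proof}

Let $\rho_z:\pi_1Y\to\GL_n(k)$ be the representation defined by \eqref{maps} and
$z$. Lemma~\ref{L31}, Morita invariance and Proposition~\ref{P34} show that
\eqref{maps} induces isomorphisms
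\begin{equation}\label{key}
\Ext^p_A(z,z)\xrightarrow{\ \sim\ }H^p(Y;\gl_n),\qquad p\le d.
\end{equation}

\subsection{Proof of Theorem~\ref{T1}}
The space $Y$ is not finite. Its skeleta are finite, but they have unwanted
cohomology in the top degree. We first remove the numerical obstruction to
killing this cohomology, and then kill it.

\smallskip\noindent
\emph{Step 1: the Euler characteristic.}
For a connected space $Y_1$ of finite type and a representation of $\pi_1Y_1$ in
$\GL_n(k)$, put
\[
\delta(Y_1)=\sum_{p<d}(-1)^p\bigl(\dim H^p(Y_1;\gl_n)-n^2\dim H^p(Y_1;k)\bigr).
\]
By the Mayer--Vietoris sequence, $\delta$ is additive under wedge sums. By
Lemma~\ref{L31}, Proposition~\ref{P34} and \eqref{key}, we have
$\delta(Y)=e(A)-n^2$.

Write $\mathbb F_b$ for the free group of rank $b$, and let
\[
\Delta=(S_{n+1}\times\mathbb F_b)*\mathbb F_2 .
\]
Define $\rho':\Delta\to\GL_n(k)$ as follows. The symmetric group acts by its
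standard irreducible representation, $\mathbb F_b$ acts trivially, and
$\mathbb F_2$ maps onto a Zariski dense subgroup of $\SL_n$. The group $\Delta$
is virtually free, so it has no cohomology in $k$-linear modules above degree
one. In particular $\DRep_{\GL_n}(B\Delta)$ is a smooth classical scheme (see
also \cite{BRY2}).

The factor $\mathbb F_2$ contributes $0$ to $\delta$, and the other factor
contributes $(1-b)-n^2(1-b)$. Hence $\delta(B\Delta)=(n^2-1)(b-1)$. Choose $b$
so large that
\[
r:=e(A)-n^2+(n^2-1)(b-1)\ge0 .
\]
Now adjoin $r$ free generators of degree zero to $A$, extend $z$ by zero, and
construct $Y$ for this new algebra. The equivalence class of $(\Spec A_{\ab},z)$
is unchanged, and so are $D$, $d$, $m$ and $n$. The number $e(A)$ drops by $r$.
Consequently
\[
Y':=Y\vee B\Delta,\qquad \rho:=\rho_z*\rho'
\]
satisfy $\delta(Y')=0$.

Put $\pi=\pi_1Y'$. The Zariski closure of $\rho(\pi)$ contains $\SL_n$, so
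$\gl_n=k\oplus\sll_n$ is a sum of two non-isomorphic simple $\pi$-modules. Let
$M$ denote either of them. Both are self-dual. By \eqref{key} and
Lemma~\ref{L31}, we have $H_d(Y';M)=0$.

\smallskip\noindent
\emph{Step 2: a finite complex.}
Give $Y'$ a CW structure with finite skeleta, and let $X_0$ be its $d$-skeleton.
Then $H_p(X_0;M)\cong H_p(Y';M)$ for $p<d$, and
$\chi(X_0;M)=\dim M\cdot\chi(X_0)$. Put $h=\dim H_d(X_0;k)$. The equality
$\delta(Y')=0$ gives
\begin{equation}\label{dim}
\dim H_d(X_0;M)=h\cdot\dim M\qquad\text{for both }M.
\end{equation}
Let $\Pi=\pi_{d+1}(Y',X_0)$. By the relative Hurewicz theorem and the vanishing
of $H_d(Y';M)$, the boundary map
\begin{equation}\label{bd}
\Pi\otimes_{\Z\pi}M\cong H_{d+1}(Y',X_0;M)\longrightarrow H_d(X_0;M)
\end{equation}
is surjective. Each $\xi\in\Pi$ defines linear maps $\xi_M:M\to H_d(X_0;M)$, and
so an element of
\[
\mathcal E=\Hom(k,H_d(X_0;k))\oplus\Hom(\sll_n,H_d(X_0;\sll_n)).
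\]
The span of these elements is stable under precomposition with $\pi$. By the
density theorem, it is stable under precomposition with
$k\times\End(\sll_n)$. Hence it has the form $\Hom(k,H')\oplus\Hom(\sll_n,H'')$
for subspaces $H'$ and $H''$. By the surjectivity of \eqref{bd}, it is all of
$\mathcal E$.

In characteristic zero, a subgroup that spans a vector space is Zariski dense in
it. In view of \eqref{dim}, we can therefore choose $\xi^1,\dots,\xi^h\in\Pi$
such that
\[
(\xi^1_M,\dots,\xi^h_M):M^{\oplus h}\to H_d(X_0;M)
\]
is bijective for both $M$. Attach $(d+1)$-cells to $X_0$ along the boundaries of
the $\xi^i$. We obtain a finite complex $X$ and a map $X\to Y'$ which is
bijective on $\pi_1$ and satisfies
\begin{equation}\label{fin}
H^p(Y';\gl_n)\xrightarrow{\ \sim\ }H^p(X;\gl_n)\quad(p<d),
\qquad H^p(X;\gl_n)=0\quad(p\ge d).
\end{equation}

\smallskip\noindent
\emph{Step 3: a smooth morphism.}
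By \eqref{loop} and \eqref{maps} we have a morphism
$\Spec A_{\ab}\to\DRep_{\GL_n}(Y)$. Combining it with conjugation by $\GL_n$
gives
\[
Z_1:=\GL_n\times\Spec A_{\ab}\times\DRep_{\GL_n}(B\Delta)
\longrightarrow\DRep_{\GL_n}(Y')\longrightarrow\DRep_{\GL_n}(X),
\]
which sends $(1,z,\rho')$ to $\rho$.

On $L^p$ with $p\ge2$, the composite induces the map
$\Ext^p_A(z,z)\to H^p(X;\gl_n)$. This is bijective for $p<d$ by \eqref{key} and
\eqref{fin}, and both sides vanish for $p\ge d$. On $L^1$ the target is
$Z^1(\pi_1Y,\gl_n)\oplus Z^1(\Delta,\gl_n)$. The factor $\GL_n$ supplies the
coboundaries of $\pi_1Y$, the factor $\Spec A_{\ab}$ supplies $H^1(Y;\gl_n)$ by
\eqref{key}, and the last factor supplies $Z^1(\Delta,\gl_n)$. So the map on
$L^1$ is surjective.

Thus $Z_1\to\DRep_{\GL_n}(X)$ is smooth at the marked point. So is the
projection $Z_1\to\Spec A_{\ab}$. Hence $(\Spec A_{\ab},z)$ is equivalent to
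$(\DRep_{\GL_n}(X),\rho)$.

\smallskip\noindent
\emph{Step 4: a group.}
We may assume that $X$ is a finite simplicial complex. By Leary's version of the
Kan--Thurston theorem \cite[Theorem~A]{Le}, there are a finite locally
$\mathrm{CAT}(0)$ cube complex $T_X$ and a map $T_X\to X$ that is an isomorphism
on homology with every local coefficient system on $X$. Such a map is surjective
on $\pi_1$, so the pullback of $\rho$ has the same image as $\rho$. By
\eqref{tan}, the morphism $\DRep_{\GL_n}(X)\to\DRep_{\GL_n}(T_X)$ is \'etale at
$\rho$. Taking $\Gamma=\pi_1T_X$ completes the proof.
\qed

\subsection{Representation homology}
A smooth morphism changes the completed local homology algebra only by
adjoining formal variables of degree zero. Completion is understood degree by
degree. We obtain the following.

\begin{corollary}\label{C1}
Up to adjoining formal variables of degree zero, the following three classes of
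graded algebras coincide:
\begin{enumerate}
\item the completions of $H_*(k\otimes A_{\ab})$ at $k$-points, for finite
associative DG algebras $A$;
\item the completions of $\HR_*(X,\GL_n)$ at representations, for finite
complexes $X$ and $n\ge1$;
\item the completions of $\HR_*(\Gamma,\GL_n)$ at irreducible representations,
for groups $\Gamma$ with a finite classifying space and $n\ge1$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $A=\Q\langle x,e,w\rangle$, with generators of degrees $0,1,2$ and
differential $de=0$, $dw=xe$. Then
\[
H_*(k\otimes A_{\ab})=k[x]\oplus\bigoplus_{j\ge0}k\cdot ew^j,
\]
and all products of elements of positive degree vanish. Hence there is a group
$\Gamma$ with a finite classifying space such that, for some $n$, the algebra
$\HR_*(\Gamma,\GL_n)$ is not finitely generated.
\end{example}

\section{Singularities of small amplitude}\label{S4}

In this section we prove Theorem~\ref{T2}.

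\subsection{Existence of associative models}
A finite commutative DG algebra with generators of degree $\le2$ has the form
\[
B=\Q[x_i;\,e_j;\,w_l],\qquad de_j=f_j,\qquad dw_l=\sum_ja_{lj}e_j,
\]
where $f_j,a_{lj}\in\Q[x_i]$ and $\sum_ja_{lj}f_j=0$. If there are no generators
$w_l$, any lifts of the $f_j$ to $\Q\langle x_i\rangle$ define an associative
model. By Theorem~\ref{T1}, this proves (a).

For (b), let $A'=\Q\langle x_i,c_{ii'}\rangle$, where $i<i'$, $|c_{ii'}|=1$ and
$dc_{ii'}=[x_i,x_{i'}]$. On $A'_0\oplus A'_1$, let $\tau$ be the involution that
reverses words and sends $c_{ii'}$ to $-c_{ii'}$. It commutes with $d$. Choose
$\tau$-invariant lifts $\hat f_j,\hat a_{lj}\in\Q\langle x_i\rangle$ of $f_j$
and $a_{lj}$. The element
\[
g_l=\tfrac12\sum_j(\hat a_{lj}\hat f_j+\hat f_j\hat a_{lj})
\]
is $\tau$-invariant and lies in the commutator ideal. So $g_l=d\gamma_l$ for
some $\gamma_l\in A'_1$, and by averaging we may take $\gamma_l$ to be
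$\tau$-invariant. Since $\tau$ acts by $-1$ on the degree one part of
$A'_{\ab}$, the image of $\gamma_l$ there is zero.

Now set $A=A'\langle e_j,w_l\rangle$, with
\[
de_j=\hat f_j,\qquad
dw_l=\tfrac12\sum_j(\hat a_{lj}e_j+e_j\hat a_{lj})-\gamma_l .
\]
Then $d^2=0$, and $A_{\ab}=B\otimes\bigwedge(c_{ii'})$ with $dc_{ii'}=0$. Thus
$\Spec B$ is a direct factor of $\Spec A_{\ab}$, and in particular a retract.
This proves (b).

\subsection{Obstructions}
Let $V$ be a four-dimensional vector space placed in degree one, and let
$\F\subset T(V)$ be the free graded Lie algebra on $V$. Then $\F^2=S^2V$ is the
space of symmetric tensors. The bracket $V\otimes S^2V\to\F^3$ is the map
$u\otimes s\mapsto u\otimes s-s\otimes u$. It is surjective. Its kernel consists
of the tensors fixed by a transposition and by a $3$-cycle, so it is $S^3V$. In
particular $\F^3$ is an irreducible representation of $\GL(V)$, of dimension
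$20$.

Let
\[
Z_a=\Spec C^*(\F/\F^{>a+1}),
\]
pointed at the origin. It has amplitude $\le a$. We show that $Z_2$ proves (c)
and $Z_3$ proves (d).

For $G=\GL_n$, the Lie algebra \eqref{tan} is a graded associative algebra,
without unit, under the graded commutator. This property survives the addition
of an abelian summand. So Lemma~\ref{L21} gives the following.

\begin{itemize}
\item If $Z_a$ occurs, then $\F/\F^{>a+1}$ becomes the commutator algebra of a
graded associative algebra $H$ after adding an abelian summand in degree one.
\item If $Z_a$ is a retract of a singularity that occurs, then $\F/\F^{>a+1}$ is
a Lie algebra retract of a graded associative algebra $H$.
\end{itemize}

In both cases we regard $L=\F/\F^{>a+1}$ as a Lie subalgebra of $H$, and write
$\pi:H\to L$ for the retraction.

\begin{lemma}\label{L41}
If $a\ge2$, then $\pi(uv-vu)=0$ for all $u,v\in V$.
\end{lemma}

\begin{proof}
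Put $\omega(u,v)=\pi(uv-vu)\in S^2V$. In any associative algebra the cyclic sum
$\sum_{\rm cyc}[u,vw-wv]$ vanishes. Applying $\pi$ gives
$\sum_{\rm cyc}[u,\omega(v,w)]=0$ in $\F^3$. Hence the tensor
$\sum_{\rm cyc}u\otimes\omega(v,w)$ is totally symmetric.

For $\psi,\chi\in V^*$, let $\omega_{\psi\chi}\in\bigwedge^2V^*$ be the pairing
of $\omega$ with $\psi\otimes\chi$. We have shown that the $3$-form
$\phi\wedge\omega_{\psi\chi}$ is symmetric in $\phi,\psi,\chi$. In particular
$\psi\wedge\omega_{\phi\phi}=\phi\wedge\omega_{\psi\phi}$, and so
$\phi\wedge\psi\wedge\omega_{\phi\phi}=0$ for every $\psi$. As $\dim V=4$, it
follows that $\phi\wedge\omega_{\phi\phi}=0$.

A symmetric trilinear map that vanishes on the diagonal is zero. Therefore
$\phi\wedge\omega_{\psi\chi}=0$ for all $\phi,\psi,\chi$, and $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(c)]
Suppose that $Z_2$ occurs. Then $\pi$ is bijective in degree two, so
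Lemma~\ref{L41} gives $uv=vu$ in $H$ for all $u,v\in V$. Hence
\[
[u,[v,w]]=u(vw+wv)-(vw+wv)u=0 .
\]
This contradicts $\F^3\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(d)]
Suppose that $L=\F/\F^{>4}$ is a retract of $H$. Extend scalars to a Grassmann
algebra $\mathcal G$ on odd generators $\theta_1,\dots,\theta_4$. Let $x$ and
$y$ be elements of the form $\sum_i\theta_i\otimes v_i$ with $v_i\in V$. They
are even, so no signs occur in computations with them.

The element $x^2$ is a $\mathcal G$-linear combination of elements $uv-vu$. By
Lemma~\ref{L41}, $\pi(x^2)=\pi(y^2)=0$. In any associative algebra,
\begin{equation}\label{id}
3\,[x^2,y^2]=2\,[x,\,xy^2+yxy+y^2x]+[x,[y,[y,x]]] .
\end{equation}
The element $xy^2+yxy+y^2x$ is a $\mathcal G$-linear combination of
antisymmetrized products of three elements of $V$. Thus there is a linear map
$p:\bigwedge^3V\to\F^3$ such that
\[
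\pi(xy^2+yxy+y^2x)=p(x\,y\,y)
\]
for all $x,y$, where the product on the right is taken in
$\mathcal G\otimes\bigwedge V$. Applying $\pi$ to \eqref{id} gives
\begin{equation}\label{lin}
2\,[x,p(x\,y\,y)]+[x,[y,[y,x]]]=0\qquad\text{for all }x,y .
\end{equation}

The maps $p$ satisfying \eqref{lin} form a nonempty $\GL(V)$-stable affine
subspace of $\Hom(\bigwedge^3V,\F^3)$. Since $\GL(V)$ is reductive, this
subspace contains an equivariant map. That map is zero, because $\bigwedge^3V$
and $\F^3$ are non-isomorphic irreducible representations. Therefore
\[
0=[x,[y,[y,x]]]=x^2y^2-y^2x^2-2xyxy+2yxyx
\]
in $\mathcal G\otimes\F^4\subset\mathcal G\otimes V^{\otimes4}$.

Take a basis $v_1,\dots,v_4$ of $V$, and put $x=\theta_1v_1+\theta_2v_2$ and
$y=\theta_3v_3+\theta_4v_4$. The word $v_1v_2v_3v_4$ then has coefficient
$\pm\theta_1\theta_2\theta_3\theta_4\ne0$, a contradiction.
\end{proof}

\begin{remark}
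The proofs of (c) and (d) use only that the tangent Lie algebra is a commutator
algebra. They therefore apply to smooth charts of derived moduli stacks of
coherent sheaves or perfect complexes. There the tangent Lie algebra at an
object $E$ is the Yoneda algebra $\Ext^{\ge1}(E,E)$, up to an abelian summand in
degree one.
\end{remark}

\section{Reductive groups}\label{S5}

We now prove Theorem~\ref{T3}. Let $\mathfrak f$ be the free Lie algebra on two
generators $a,b$. Grade it by weight, that is, by word length, and place weight
$w$ in degree $2w$. The elements $z_i=(\mathrm{ad}\,a)^i(b)$, $i\ge0$, freely
generate a subalgebra. In particular,
\begin{equation}\label{st}
\sum_{\sigma\in S_{249}}\mathrm{sgn}(\sigma)\,
[z_{\sigma(1)},[z_{\sigma(2)},\dots[z_{\sigma(249)},z_0]\dots]]\ \ne\ 0 .
\end{equation}
Let $N$ be the weight of this element, so that $N\ge36$. Put
$L=\mathfrak f/\mathfrak f_{>N}$ and $Z=\Spec C^*(L)$, pointed at the origin.

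Suppose that $Z$ is a retract of a singularity that occurs for a connected
reductive group $G$. By \eqref{tan} and Lemma~\ref{L21}, the Lie algebra $L$ is
a retract of the direct sum of an abelian Lie algebra and the Lie algebras
$H^*(X,x_0;\mathfrak s)$, where $\mathfrak s$ runs over the simple ideals of
$\g$. Since $L$ is even, we may keep only the even degrees. We derive a
contradiction in three steps.

\subsection{Reduction to a simple ideal}
Let $\phi_j:L\to L$ be the endomorphism obtained by passing through the $j$-th
summand. The $\phi_j$ add up to the identity, and the images of different
$\phi_j$ commute.

Let $P$ be the plane spanned by $a$ and $b$. Commuting vectors in $P$ are
proportional. If two of the subspaces $\phi_j(P)$ were nonzero, all of them
would lie in one line. This is impossible, since they span $P$. So one $\phi_j$
is the identity on $P$, and hence on $L$. As $L$ is not abelian, it is a retract
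of $H^{\rm ev}(X,x_0;\mathfrak s)$ for a single simple ideal $\mathfrak s$.

\subsection{Exceptional types}
If $\mathfrak s$ is exceptional, then $\dim\mathfrak s\le248$. The multilinear
operation in \eqref{st} is alternating in $249$ arguments, so it vanishes on
$\mathfrak s$. The cup product is commutative in even degrees, so the operation
also vanishes on $H^{\rm ev}(X,x_0;\mathfrak s)$. This contradicts \eqref{st}.

\subsection{Classical types}
Let $\mathfrak s\subset\End(E)$ be the standard realization of a classical Lie
algebra. The group $G$ acts on $\End(E)$ by conjugation, through the adjoint
group of $\mathfrak s$. Put $H=H^{\rm ev}(X,x_0;\End E)$, an associative algebra.

In type $A$, let $K=H$. It has $H^{\rm ev}(X,x_0;\mathfrak s)$ as a direct
summand. In the other types, let $K=H^{\rm ev}(X,x_0;\mathfrak s)$. It is the
$(-1)$-eigenspace of an anti-involution of $H$. In all cases, $K$ is a Lie
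subalgebra of $H$ that is closed under odd powers. We have $L\subset K$, and
there is a retraction of graded Lie algebras $\pi:K\to L$.

Let $z\in L$ be a nonzero element with components of weight $\le6$, and let
$j\in\{3,5\}$. Then $\pi(z^j)$ commutes with $z$ and has components of weight
$\le30$. Since $N\ge36$, these two elements commute already in $\mathfrak f$.
Commuting elements of a free Lie algebra are proportional, so $\pi(z^j)$ is a
multiple of $z$. But every weight that occurs in $\pi(z^j)$ exceeds the lowest
weight of $z$. Hence $\pi(z^j)=0$. By polarization, $\pi$ kills all symmetrized
products of three or five elements of weight $\le6$.

Consider the element $[a^3,b^3]$ of
$U\mathfrak f=\bigoplus_jS^j(\mathfrak f)$, where the decomposition is given by
symmetrization. The antipode acts by $(-1)^j$ on $S^j(\mathfrak f)$, and by $-1$
on $[a^3,b^3]$. So this element has components only for $j=1,3,5$. Let
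$\ell\in\mathfrak f$ be its component for $j=1$. Mapping $U\mathfrak f$ to the
unitalization of $H$ and applying $\pi$, we get
\[
\ell=\pi[a^3,b^3]=[\pi(a^3),\pi(b^3)]=0 .
\]

On the other hand, the projection $U\mathfrak f\to S^1(\mathfrak f)$ sends $e^z$
to $z$, and therefore sends $e^ae^b$ to $\log(e^ae^b)$. Let $\beta(a,b)$ be the
component of $\log(e^ae^b)$ of bidegree $(3,3)$. The identity
$\log(e^be^a)=-\log(e^{-a}e^{-b})$ gives $\beta(b,a)=-\beta(a,b)$. Hence
\[
\ell=36\,\beta(a,b)-36\,\beta(b,a)=72\,\beta(a,b).
\]
The word $a^3b^3$ has coefficient $1/360$ in $\log(e^ae^b)$ \cite{Gol}. So
$\ell\ne0$. This contradiction proves Theorem~\ref{T3}.
\qed

\begin{remark}\label{R2}
Polynomial identities also show that $n$ cannot be bounded in Theorem~\ref{T1}.
Let $I$ be the augmentation ideal of the free associative $\Q$-algebra on two
generators of degree two. The cobar construction on the dual of $I/I^N$ is a
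finite associative DG algebra. Its abelianization is the Chevalley--Eilenberg
algebra of $I/I^N$ with the commutator bracket. So this singularity occurs for
some $\GL_n$. For a fixed $n$ and large $N$, however, $I/I^N$ violates the
analogue of \eqref{st} with $n^2+1$ alternating arguments, which holds in
$\gl_n$.
\end{remark}

\end{document}
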